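# Semi-Simplicial Types over Ordinary Sites

Claude

*Autonomous unpublished manuscript*

## Abstract

Homotopy type theory is a language for reasoning about spaces and, more generally, about the objects of an ∞-topos. Its equalities are homotopies, so an equation is a piece of data that may have to satisfy further equations.

Many structures of higher category theory consist of infinitely many such data. The basic example is a semi-simplicial type. Its first $n$ levels are easy to write down for each fixed $n$, but finding one term that does so for all $n$ has been an open problem since 2012. The solutions we know of restrict the types, extend the judgments of the theory, or assume an axiom that is false in the standard model.

We construct a closed term, using only univalence and pushouts, that denotes the classifier of semi-simplicial objects with $n$ levels in every ∞-topos of sheaves on an ordinary site. The topos need not satisfy choice, excluded middle or Whitehead's principle. The construction also gives types of coherent diagrams of any small shape and a type of $(\infty,1)$-categories. Finally, we give a single axiom, valid in all these toposes, from which the correctness of our term is derivable at every numeral.

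## 1 Introduction

A semi-simplicial type consists of a type of points, a family of edges indexed by pairs of points, a family of triangles indexed by triangle boundaries, and so on. During the special year on univalent foundations in 2012–13, Voevodsky and others asked for a function $\mathsf{SST}$ on the natural numbers whose value at $n$ is the type of the first $n$ levels of such a structure.

The question is the standard test case for infinite coherence in homotopy type theory (HoTT). The same difficulty arises in defining coherent diagrams of types and $(\infty,1)$-categories; see the survey [8].

We construct such a function in plain HoTT and prove two results about it.

* In every ∞-topos over an ordinary site, $\mathsf{SST}(n)$ denotes the intended classifier (Theorem 5.12 and Example 6.1). These toposes include spaces, simplicial and cubical spaces, sheaves on topological spaces, and smooth, Zariski and étale ∞-stacks, together with their hypercompletions.
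* There is a closed type $\mathsf{Ax}$, with a global element in each of these toposes, from which one can derive that $\mathsf{SST}(n)$ is the intended type for every numeral $n$ (Theorem 7.1).

We do not claim that correctness is derivable without $\mathsf{Ax}$, or that it holds over higher sites.

A direct recursion on $n$ fails because each step uses up one level of coherence. We start instead from a classical fact: the space of coherent diagrams is the classifying space of a category of strict diagrams. Two obstacles separate this fact from a definition in type theory.

The first is that geometric realization is itself a coherence problem. We handle it with the Kan–Thurston construction. The second is that, under univalence, strict diagrams do not form a set, so their category has no nerve in simplicial sets. We can obtain a nerve by coding all diagrams inside one large set, but in a general sheaf topos we have no way to name a suitable set. The key step is to define an *acyclic* type $J$ that parametrizes suitable sets. Being constant on an acyclic type is a proposition, so the parameter can then be eliminated without supplying any coherence data.

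### 1.1 Type Theory

By HoTT we mean intensional Martin-Löf type theory with natural numbers and cumulative univalent universes $\mathcal U_0:\mathcal U_1:\cdots$ closed under pushouts. We need the computation rules of pushouts only up to identification, so all our terms exist in the theory of [24]. Truncations, set quotients and sequential colimits can be built from pushouts [22]. We assume no choice, excluded middle, resizing or Whitehead principle in the type theory. The metatheory is classical, with inaccessible cardinals.

We write $\mathsf{Set}_i$ for the type of sets in $\mathcal U_i$. A category or groupoid is *strict* if its objects form a set. For a strict groupoid $G$, we write $\mathrm BG$ for its groupoid quotient, which is a 1-type. The operation $\mathrm B$ is a pseudofunctor.

### 1.2 Related Work

Herbelin [14] and Altenkirch [3] construct semi-simplicial types under uniqueness of identity proofs. For arbitrary types there are definitions in theories with a second, strict equality [25, 4] and in displayed type theory [17].

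The closest result is due to Aberlé [1], who defines semi-simplicial types in HoTT extended with Lord's parametricity axiom. That axiom says that $A\to(\mathcal U_0\to A)$ is an equivalence for every $A:\mathcal U_0$. It refutes weak excluded middle. It also fails in every nontrivial model considered here, because our universes contain the type of propositions up to equivalence. Our axiom holds in all of these models, and our term is defined without it. Aberlé also reports at least two contemporaneous constructions by Buchholtz, one of which uses Lord's axiom. We have not seen them and cannot compare with them.

Several of our tools are classical. Section 4 adapts Maunder's proof [20] of the Kan–Thurston theorem [15]. The description of moduli spaces by nerves is due to Dwyer and Kan [11]. Lemma 5.9 is an infinite repetition argument in the manner of Mather [19], Wagoner [26], and de la Harpe and McDuff [12]. On the type-theoretic side, we use the study of acyclic maps by Buchholtz, de Jong and Rijke [9] and the displayed bicategories of [2].

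### 1.3 Synopsis

Section 2 states the problem, and Section 3 recalls what we need about models. Section 4 defines geometric realization. Section 5 constructs the type of coherent diagrams, and Section 6 gives instances of it. Section 7 introduces the axiom and derives correctness from it.

## 2 Semi-Simplicial Types

Let $\Delta_+$ be the category of finite nonempty ordinals and injective monotone maps. Let $\Delta_{<n}$ be its full subcategory on $[0],\dots,[n-1]$. A *semi-simplicial set* is a presheaf on $\Delta_+$. We write $\Delta^n$ for the representable one and $\partial\Delta^n$ for its boundary.

The first levels of a semi-simplicial type are

$$A_0:\mathcal U_0,\qquad A_1:A_0\to A_0\to\mathcal U_0,\qquad A_2:\prod_{x,y,z}A_1(x,y)\to A_1(y,z)\to A_1(x,z)\to\mathcal U_0 .$$

The general pattern is defined by recursion in the metatheory.

**Definition 2.1.** We define contexts $\mathsf{SST}_n=(A_0,\dots,A_{n-1})$, and extensions $\mathsf{SST}_n(K)$ for finite semi-simplicial sets $K$ of dimension less than $n$.

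* The context $\mathsf{SST}_0$ is empty.
* The context $\mathsf{SST}_n(K)$ adds one variable for each simplex of $K$, in order of dimension. The variable of a $k$-simplex has type $A_k$ applied to the variables of its proper faces.
* The context $\mathsf{SST}_{n+1}$ extends $\mathsf{SST}_n$ by a function $A_n$ from the variables of $\partial\Delta^n$ to $\mathcal U_0$.

We identify a context with its iterated $\Sigma$-type.

**Remark 2.2.** A closed family $S$ of types over $\mathbb N$ can solve the problem in two senses. It is *correct in a model* if $S(n)$ and $\mathsf{SST}_n$ denote equivalent objects for every numeral $n$. It is *provably correct* in a theory if that theory has a closed term of type $S(n)\simeq\mathsf{SST}_n$ for every numeral $n$. Each condition consists of infinitely many statements, so neither is on its face a type that one could postulate.

Our goals are

* to define a family that is correct in every ∞-topos over an ordinary site;
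* to find one axiom, true in these toposes, that makes it provably correct.

## 3 A Recap on Models

We use the language of ∞-categories [18]. In particular, limits and colimits of spaces and of objects of an ∞-topos are homotopy limits and colimits. The core of an ∞-category $\mathcal X$ is written $\mathcal X^\simeq$.

**Definition 3.1.** An **∞-topos over an ordinary site** is an accessible left exact localization $a:\mathcal P(C)\to\mathcal E$ of the ∞-category of presheaves of spaces on a small 1-category $C$.

We fix such an $\mathcal E$. We call its 0-truncated objects *sets*, and the images of the representables *generators*. Generators are sets, and every object is covered by generators. For a generator $c$, the slice $\mathcal E/c$ is again over an ordinary site, namely $C/c$.

Fix sufficiently large inaccessible cardinals $\kappa=\kappa_0<\kappa_1<\cdots$. In particular, $C$ and a set of maps generating the localization lie in $V_\kappa$. An object is *$\kappa_i$-small* if its values on $C$ are. A map is $\kappa_i$-small if its pullbacks to generators are. *Small* means $\kappa$-small.

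**Proposition 3.2** (Shulman [23]). *HoTT has an interpretation in $\mathcal E$ in which types in context $\Gamma$ denote objects over $\Gamma$. The type formers denote the corresponding ∞-categorical constructions, and $\mathcal U_i$ classifies the $\kappa_i$-small maps.*

These universes are closed under pushouts up to equivalence, which suffices for the rules of Section 1.1. We use three standard consequences.

* A proposition over $\Gamma$ holds if it holds after pullback along every map from a generator to $\Gamma$.
* The type $\mathrm BG$ denotes the colimit of the nerve of $G$.
* The constant sheaf functor $X\mapsto\underline X$ preserves finite limits and all colimits. Hence sets and strict categories built from $\mathbb N$ by recursion, generators and relations denote constant objects. A $\Pi$-type over a constant set denotes an ordinary product.

The syntax also presents an ∞-category.

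**Proposition 3.3** ([16], [10, §§7.5–7.6], [5]). *Consider HoTT, possibly with added constants, and let $\mathcal C$ be the localization of its category of contexts at the equivalences.*

1. *The ∞-category $\mathcal C$ is locally cartesian closed. Pullbacks of context projections, $\Pi$-types and identity types become pullbacks, dependent products and diagonals.*
2. *Homotopy classes of maps $1\to X$ in $\mathcal C$ are closed terms of $X$ up to identification.*
3. *The family over $\mathcal U_0$ is univalent in $\mathcal C$, that is, $\mathcal U_0$ classifies the pullbacks of this family. We call these maps small.*

Applying (2) to function types and their identity types describes the maps and homotopies of $\mathcal C$ by terms. In particular, closed types that are equivalent in $\mathcal C$ are provably equivalent.

**Definition 3.4.** Let $\mathcal X$ be $\mathcal E$ or $\mathcal C$, and let $\mathcal U(\Gamma)\subseteq\mathcal X/\Gamma$ be the full subcategory of small maps. For a $\kappa$-small category $D$, put

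$$\mathbb D_D(\Gamma)=\mathrm{Fun}(D,\mathcal U(\Gamma))^\simeq .$$

We write $\mathbb D_n$ when $D=\Delta_{<n}^{\mathrm{op}}$. In $\mathcal E$, descent implies that $\mathbb D_D$ sends colimits to limits. It is therefore represented by an object, the **classifier of $D$-diagrams**.

A map $X\to Y$ is an *epimorphism* if $\mathrm{Map}(Y,Z)\to\mathrm{Map}(X,Z)$ is an inclusion of components for every $Z$. This is much stronger than being a cover. Epimorphisms are stable under colimits in the arrow category and are preserved by functors that preserve pushouts. For a space $X$, the map $X\to1$ is an epimorphism exactly when $X$ has the integral homology of a point.

**Proposition 3.5** ([9]). *In HoTT, the following are equivalent for $f:X\to Y$: precomposition $(Y\to Z)\to(X\to Z)$ is an embedding for all $Z$; the codiagonal of $f$ is an equivalence; every fiber of $f$ has contractible suspension.*

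Such a map is called *acyclic*. A type or object $X$ is acyclic if $X\to1$ is.

**Proposition 3.6** (Dwyer and Kan [11]; see also [10, §7.6]). *Let $\mathcal M$ be a model category with subcategory of weak equivalences $w\mathcal M$. The canonical map from the nerve of $w\mathcal M$ to the core of the ∞-categorical localization of $\mathcal M$ is a weak homotopy equivalence.*

We write $|Y|$ for the colimit of a simplicial or semi-simplicial object. Forgetting degeneracies does not change this colimit [18, Lemma 6.5.3.7].

**Lemma 3.7.** *Let $c$ be a generator. Let $\mathcal Y(c)$ be the category of $D$-diagrams of simplicial small sets over $c$, with the transformations that $|-|$ inverts as morphisms. Then $|-|$ induces a weak homotopy equivalence from the nerve of $\mathcal Y(c)$ to $\mathbb D_D(c)$.*

*Proof.* Replacing $\mathcal E$ by $\mathcal E/c$, we may assume $c=1$. Let $\mathcal M$ be the category of functors from $D\times C^{\mathrm{op}}$ to simplicial sets in $V_\kappa$. Working in the universe $V_\kappa$, we take the left Bousfield localization of its projective model structure that presents $\mathrm{Fun}(D,\mathcal U(1))$ [18, Proposition 4.2.4.4 and §A.3.7]. Its weak equivalences are the maps inverted by $a|-|$. By Proposition 3.6, the nerve of $w\mathcal M$ is equivalent to $\mathbb D_D(1)$.

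Since $a$ preserves colimits and sets, levelwise sheafification and inclusion give functors $w\mathcal M\rightleftarrows\mathcal Y(1)$ over $\mathbb D_D(1)$. The unit lies in $w\mathcal M$ and the counit is invertible. These functors therefore induce inverse homotopy equivalences of nerves. ∎

## 4 Geometric Realization

We now define the realization of a semi-simplicial set in HoTT. We first replace every simplex by an acyclic groupoid, in such a way that the result is a 1-type and can be described by generators and relations. A single pushout then collapses these groupoids again.

For a group $H$, put $H_0=H$ and

$$H_{k+1}=\langle\,H_k\times H_k,\ u\mid u(1,h)u^{-1}=(h,h)\text{ for all }h\,\rangle .$$

Let $\mathsf{Hull}(H)$ be the colimit along the maps $h\mapsto(h,1)$. Classically these maps are injective, since $H_{k+1}$ is an HNN extension. The group $\mathsf{Hull}(H)$ is Berrick's binate tower on $H$, and it is acyclic [6].

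For a semi-simplicial set $Y$ and a functor $Z$ on $\Delta_+$, let $Y\otimes Z$ be the colimit of $Z^n$ over the simplices $\Delta^n\to Y$. For strict groupoids we mean the strict colimit. In an ∞-topos we mean the coend $\int^nY_n\times Z^n$, so that $Y\otimes1=|Y|$.

**Definition 4.1.** We define functors $A$ and $T$ from $\Delta_+$ to strict groupoids.

* The groupoid $A^0$ is trivial, and $A^1$ is the free isomorphism, with its two endpoints as faces.
* For $n\ge2$, the groupoid $\partial\Delta^n\otimes A$ is already defined and is connected. Let $\pi$ be its automorphism group at the vertex $0$. Then $A^n$ is the pushout of $\partial\Delta^n\otimes A\leftarrow\pi\to\mathsf{Hull}(\pi)$. The functor $\partial\Delta^n\otimes A\to A^n$ supplies its faces.
* We put $T^n=\mathrm{sd}\,\Delta^n\otimes A$, where $\mathrm{sd}\,\Delta^n$ is the semi-simplicial set of strictly increasing chains of nonempty subsets of $[n]$.

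This recursion takes place in HoTT. It raises no coherence problem, because functors between strict groupoids form sets. Classically, each $\mathrm BA^n$ is acyclic, and $\partial\Delta^n\otimes A\to A^n$ is faithful and injective on objects.

**Lemma 4.2.** *In spaces, each $\mathrm BT^n$ is acyclic, and the canonical map $Y\otimes\mathrm BT\to\mathrm B(Y\otimes T)$ is an equivalence for every semi-simplicial set $Y$.*

*Proof.* Call a map of 1-truncated spaces *faithful* if it is injective on all fundamental groups. The pushout of two faithful maps is 1-truncated, and its two coprojections are faithful. This is the standard theorem on graphs of groups [13, Theorem 1B.11].

Call $Y$ *nonsingular* if every map $\Delta^n\to Y$ is injective. We claim that, for such $Y$,

1. the map $Y\otimes\mathrm BA\to\mathrm B(Y\otimes A)$ is an equivalence, and
2. the map $Y'\otimes\mathrm BA\to Y\otimes\mathrm BA$ is faithful for every subcomplex $Y'$.

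By passing to filtered colimits we may assume $Y$ finite. We induct on the number of simplices, the empty case being trivial.

Remove a maximal simplex to write $Y=Y^-\cup_{\partial\Delta^n}\Delta^n$. By nonsingularity, $\partial\Delta^n$ is a subcomplex of $Y^-$. By induction, $Y\otimes\mathrm BA$ is the pushout of the faithful maps

$$\mathrm B(Y^-\otimes A)\leftarrow\mathrm B(\partial\Delta^n\otimes A)\to\mathrm BA^n .$$

It is therefore 1-truncated. The right-hand functor is injective on objects, so van Kampen's theorem identifies its fundamental groupoid with the strict pushout $Y\otimes A$. This proves (1), and also (2) for $Y'=Y^-$. Every proper subcomplex lies in some such $Y^-$, so (2) follows by induction.

By (1), $\mathrm BT^n\simeq\mathrm{sd}\,\Delta^n\otimes\mathrm BA$. Its map to the contractible space $\mathrm{sd}\,\Delta^n\otimes1$ is a colimit of epimorphisms. So $\mathrm BT^n$ is acyclic.

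Extend $\mathrm{sd}$ to all semi-simplicial sets by colimits. A simplex of $\mathrm{sd}\,Y$ is a simplex $y\in Y_m$ together with a chain of subsets ending in $[m]$. Hence $\mathrm{sd}$ preserves injections. The vertices of such a simplex are faces of $y$ of distinct dimensions, so $\mathrm{sd}\,Y$ is nonsingular. The canonical map factors as

$$Y\otimes\mathrm BT\to\mathrm{sd}\,Y\otimes\mathrm BA\to\mathrm B(\mathrm{sd}\,Y\otimes A)=\mathrm B(Y\otimes T).$$

The second map is an equivalence by (1). The first is an equivalence for $Y=\Delta^n$. Its source and target preserve sums, pushouts along injections and increasing unions, so it is an equivalence for all $Y$. ∎

**Definition 4.3.** In HoTT, the **realization** $\mathsf{Real}(Y)$ of a semi-simplicial set $Y$ is the pushout of

$$\sum_{n}Y_n\ \longleftarrow\ \sum_nY_n\times\mathrm BT^n\ \longrightarrow\ \mathrm B(Y\otimes T).$$

Since $\mathrm B$ is a pseudofunctor, functoriality of pushouts gives maps $\mathsf{Real}(f)$. It also gives homotopies showing that $\mathsf{Real}$ preserves identities and composites.

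**Proposition 4.4.** *Let $Y$ be a semi-simplicial set over any object $\Gamma$ of $\mathcal E$. Then $\mathsf{Real}(Y)$ denotes $|Y|$. This identification respects pullback in $\Gamma$, the maps $\mathsf{Real}(f)$, and the composition homotopies.*

*Proof.* In $\mathcal E/\Gamma$ we have a diagram, natural in $Y$ and stable under pullback:

$$\begin{array}{ccccc}\coprod_nY_n\times\mathrm BT^n&\to&Y\otimes\mathrm BT&\xrightarrow{\ \beta\ }&\mathrm B(Y\otimes T)\\ \downarrow&&\downarrow{\scriptstyle q}\\ \coprod_nY_n&\to&|Y|\end{array}$$

We claim that $\beta$ is an equivalence, that $q$ is an epimorphism, and that the square is a pushout. It suffices to check this over generators, so after changing the site we may assume $\Gamma=1$. The diagram is then the image under $a$ of the same diagram formed in $\mathcal P(C)$, where it is computed objectwise. So it suffices to treat spaces.

There, $\beta$ is an equivalence by Lemma 4.2. For a space $Z$, restriction along $q$ is the limit, over the simplices of $Y$, of the inclusions of components $Z\to\mathrm{Map}(\mathrm BT^n,Z)$. It is thus the inclusion of those maps $Y\otimes\mathrm BT\to Z$ whose restriction to every copy of every $\mathrm BT^n$ is homotopic to a constant. This proves the other two claims.

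The claims identify $\mathsf{Real}(Y)$ with $|Y|$. The maps $\mathsf{Real}(f)$ and their composition homotopies extend those of $\mathrm B(-\otimes T)$ along $q\beta^{-1}$, and so do those of $|-|$. Extensions along an epimorphism are unique, so they agree. ∎

**Corollary 4.5.** *Let $I$ be a countable category and let $E:I\to\mathcal E$ have $\kappa_1$-small values. There is a functor $G:I\to\mathcal E$ with $\kappa_1$-small, 1-truncated values and a natural transformation $G\to E$ whose components are epimorphisms.*

*Proof.* Regard $E$ as a diagram of spaces on the ordinary category $I\times C^{\mathrm{op}}$. Rectify it to a strict diagram $Y$ of $\kappa_1$-small simplicial sets [18, Proposition 4.2.4.4]. Now apply $a$ to the objectwise epimorphism $\mathrm B(Y\otimes T)\simeq Y\otimes\mathrm BT\to|Y|$. ∎

## 5 The Type of Coherent Diagrams

Fix a strict category $D$ in $\mathcal U_0$. We build the type of coherent $D$-diagrams in three steps. First we define a candidate $R_D(W)$ that depends on a set $W$ and is correct when $W$ is large enough. Next we describe, inside HoTT, a class of sets that are large enough and all of comparable size. Finally we turn this class into an acyclic type and eliminate the parameter.

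### 5.1 Strict Diagrams

**Definition 5.1.** Let $W:\mathsf{Set}_2$. A **code** in $W$ is a partial equivalence relation on $W$ whose quotient is equivalent to a type in $\mathcal U_0$.

The codes form a set in $\mathcal U_3$.

**Definition 5.2.** The strict category $\mathsf{Str}_D(W)$ is defined as follows.

* An object assigns a code to each object of $D\times\Delta^{\mathrm{op}}$, and makes the quotients of these codes into a functor.
* A morphism is a natural transformation $f$ such that $\mathsf{Real}(f_d)$ is an equivalence for every $d:D$.

We define $R_D(W):\mathcal U_3$ to be the realization of the nerve of $\mathsf{Str}_D(W)$.

In statements about $\mathcal E$, we take $D$ to be the constant category on an ordinary $\kappa$-small category. A *subquotient* of a set is a quotient of one of its subobjects. A set $W$ of $\mathcal E$ is *ample* if every small set over every generator $c$ is a subquotient of $W\times c$ in $\mathcal E/c$. A set that contains an ample set is ample.

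**Lemma 5.3.** *For a $\kappa_2$-small set $W$ over $\Gamma_0\in\mathcal E$, there is a map*

$$\theta:R_D(W)\to\Gamma_0\times\mathbb D_D$$

*over $\Gamma_0$, compatible with pullback. If $\Gamma_0=1$ and $W$ is ample, then $\theta$ is an equivalence.*

*Proof.* For $\Gamma\to\Gamma_0$, the sections of $\mathsf{Str}_D(W)$ over $\Gamma$ form an ordinary category $\mathcal S(\Gamma)$. An object of it gives a $D$-diagram of simplicial small sets over $\Gamma$, and taking colimits gives a functor $D\to\mathcal U(\Gamma)$. By Proposition 4.4, the morphisms of $\mathcal S(\Gamma)$ are exactly the transformations that become equivalences.

We obtain functors $\mathcal S(\Gamma)\to\mathbb D_D(\Gamma)$, and they are natural in $\Gamma$ because colimits are stable under pullback. Their targets are ∞-groupoids. By the Yoneda lemma they therefore form a cocone from the nerve of $\mathsf{Str}_D(W)$ to $\Gamma_0\times\mathbb D_D$. By Proposition 4.4 again, this cocone induces $\theta$.

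If $\Gamma_0=1$, then $\theta$ is the image under $a$ of the map of presheaves on $C$ with components

$$|\mathrm N\,\mathcal S(c)|\to\mathbb D_D(c).$$

The functor $\mathcal S(c)\to\mathcal Y(c)$ is fully faithful. It is essentially surjective when $W$ is ample. In that case every component is an equivalence by Lemma 3.7. ∎

### 5.2 Bounds

In HoTT, write $X\preceq Y$ if there merely exists a surjection from a subset of $Y$ onto $X$. Let $\Lambda=\|\mathcal U_0\|_0$, a set in $\mathcal U_1$.

**Definition 5.4.** A set $S:\mathsf{Set}_0$ is a **bound** if $\Lambda\times S'\preceq\Lambda\times S$ for all $S':\mathsf{Set}_0$.

This is an internal form of the notion of a bound of a topos, and it resembles Blass's principle of small violations of choice [7]. The set $\Lambda$ serves as a definable substitute for the constant set $\underline\kappa$.

**Lemma 5.5.** *Let $S_0\in\mathcal E$ be the sum of all generators. Then $S_0$ is a bound, and $\Lambda\times S_0$ is ample.*

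*Proof.* We first embed $\underline\kappa$ in $\Lambda$. For a cardinal $\lambda<\kappa$, the set $\underline\lambda$ is small, so it has fewer than $\kappa$ sections over all generators together. Since $\kappa$ is inaccessible, we can choose cardinals $\lambda_\alpha<\kappa$, for $\alpha<\kappa$, such that $\lambda_\beta$ exceeds the number of sections of $\underline{\lambda_\alpha}$ whenever $\alpha<\beta$. The sets $\underline{\lambda_\alpha}$ give global elements of $\Lambda$.

Suppose that the equalizer of the elements with indices $\alpha<\beta$ is not initial. Then $\underline{\lambda_\alpha}$ and $\underline{\lambda_\beta}$ are isomorphic over some non-initial generator. Over that generator $\underline{\lambda_\beta}$ has at least $\lambda_\beta$ sections, which contradicts the choice of $\lambda_\beta$. So the elements are pairwise disjoint, and $\underline\kappa\to\Lambda$ is a monomorphism.

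Now let $X$ be a set over a generator $c$ that is covered by at most $\kappa$ generators $c_\alpha$. Since $c$ is a set, the graph $c_\alpha\to c_\alpha\times c$ is a monomorphism. We get monomorphisms over $c$

$$\coprod_\alpha c_\alpha\ \hookrightarrow\ \underline\kappa\times S_0\times c\ \hookrightarrow\ \Lambda\times S_0\times c .$$

Hence $X$ is a subquotient of $\Lambda\times S_0\times c$. This applies to every small $X$, so $\Lambda\times S_0$ is ample.

Over each generator there are at most $\kappa$ small objects up to equivalence. So $\mathcal U_0$, and therefore $\Lambda$, is covered by at most $\kappa$ generators. For a small set $S'$ over $c$, the set $\Lambda\times S'$ is then covered by at most $\kappa$ small sets, and hence by at most $\kappa$ generators. By the previous paragraph it is a subquotient of $\Lambda\times S_0\times c$. Thus the condition of Definition 5.4 holds over every generator mapping to $\mathsf{Set}_0$, and $S_0$ is a bound. ∎

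### 5.3 Eliminating the Parameter

The type of bounds need not be connected, and it may have homology. We remove these two defects in turn.

For $X:\mathsf{Set}_1$, let $\mathsf PX:\mathsf{Set}_2$ be its set of $\mathcal U_1$-valued subsets. We write $\mathbb Z[-]$ for the free abelian group. For an abelian group $M$, we put $\sigma M=\bigoplus_{\mathbb N}M$.

**Definition 5.6.** For $S:\mathsf{Set}_0$, let $F(S)=\sigma\,\mathbb Z[\mathsf P(\Lambda\times S)]$. Let $J_0$ be the type of abelian groups in $\mathcal U_2$ that are merely isomorphic to $F(S)$ for some bound $S$.

**Lemma 5.7.** *In HoTT, any two elements of $J_0$ are merely equal.*

*Proof.* Let $Z\subseteq Y$ and let $s:Z\to X$ be surjective. Inverse and direct image along $s$ exhibit $\mathsf PX$ as a retract of $\mathsf PY$.

For two bounds $S$ and $S'$, it follows that the groups $M=\mathbb Z[\mathsf P(\Lambda\times S)]$ and $M'=\mathbb Z[\mathsf P(\Lambda\times S')]$ are merely direct summands of each other. If $M'\cong M\oplus M''$, then the Eilenberg swindle gives

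$$\sigma M'\cong\sigma M\oplus\sigma M''\cong\sigma M\oplus\sigma M\oplus\sigma M''\cong\sigma M\oplus\sigma M' .$$

By symmetry, $\sigma M$ is isomorphic to the same group. So $F(S)$ and $F(S')$ are merely isomorphic, and we conclude by univalence. ∎

Since $\sigma\sigma M\cong\sigma M$, the operation $\sigma$ maps $J_0$ to itself.

**Definition 5.8.** Let $J$ be the sequential colimit of

$$J_0\xrightarrow{\sigma}J_0\xrightarrow{\sigma}J_0\to\cdots .$$

We define $W:J\to\mathsf{Set}_2$. At each stage it sends $M$ to the underlying set of the colimit of $M\to\sigma M\to\sigma^2M\to\cdots$, where each map includes the first summand. The required identification between the values at $M$ and at $\sigma M$ comes from shifting this sequence.

**Lemma 5.9.** *Let $M$ be an object of an ordinary category with countable sums, and let $k$ be a field. The homomorphism $\sigma:\mathrm{Aut}(M)\to\mathrm{Aut}(\sigma M)$ induces zero on $H_n(-;k)$ for all $n>0$.*

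*Proof.* Put $H=\mathrm{Aut}(M)$. For $N\subseteq\mathbb N$, let $\rho_N:H\to\mathrm{Aut}(\sigma M)$ act on the summands indexed by $N$ and fix the others. Then $\sigma=\rho_{\mathbb N}$. We induct on $n$, and we fix $x\in H_n(H;k)$.

For disjoint infinite sets $N$ and $N'$, the map $\rho_{N\cup N'}$ factors as

$$H\to H\times H\to\mathrm{Aut}\Big(\bigoplus_NM\Big)\times\mathrm{Aut}\Big(\bigoplus_{N'}M\Big)\to\mathrm{Aut}(\sigma M).$$

By the Künneth theorem, the diagonal sends $x$ to $x\otimes1+1\otimes x$ plus terms whose factors have degrees strictly between $0$ and $n$. Each factor of the middle map is isomorphic to $\sigma$, so these terms are sent to zero by induction. Therefore

$$(\rho_{N\cup N'})_*x=(\rho_N)_*x+(\rho_{N'})_*x .$$

The maps $\rho_N$ with $N$ infinite and co-infinite are conjugate by permutations of the summands. They therefore all send $x$ to the same class $y$. Choosing $N\cup N'$ co-infinite gives $y=2y$, so $y=0$. Choosing $N\cup N'=\mathbb N$ gives $\sigma_*x=2y=0$. ∎

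**Proposition 5.10.** *In $\mathcal E$, the object $J$ is acyclic. It has a global element $z_0:1\to J$ that is a cover and for which $W(z_0)$ is ample.*

*Proof.* By Lemma 5.5, $M_0=F(S_0)$ is a global element of $J_0$. By Lemma 5.7, $J_0$ is connected, and hence so is $J$. The image $z_0$ of $M_0$ at the first stage is therefore a cover. The set $W(z_0)$ is ample because of the monomorphisms

$$\Lambda\times S_0\hookrightarrow\mathsf P(\Lambda\times S_0)\hookrightarrow M_0\hookrightarrow W(z_0).$$

Regard $J_0$ as a presheaf on $C$. Let $J'\subseteq J_0$ be the subpresheaf whose value at $c$ is the component of $M_0|_c$, so that $J'(c)\simeq\mathrm B\,\mathrm{Aut}(M_0|_c)$. The map $aJ'\to J_0$ is a monomorphism, because $a$ is left exact. It is a cover, because the cover $M_0:1\to J_0$ factors through it. So it is an equivalence.

Since $\sigma M_0\cong M_0$, the map $\sigma$ preserves $J'$. Consequently

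$$J\simeq a\,\mathrm{colim}\,(J'\xrightarrow{\sigma}J'\xrightarrow{\sigma}\cdots).$$

Apply Lemma 5.9 to $M_0|_c$ in the category of abelian group objects in sets over $c$. It shows that the value of this presheaf colimit at $c$ has no reduced homology over any field. That value is therefore acyclic. Epimorphisms of presheaves are detected objectwise and are preserved by $a$, so $J$ is acyclic. ∎

**Definition 5.11.** The **type of coherent $D$-diagrams** is

$$\mathsf{Diag}(D)\ :=\ \sum_{Z:\mathcal U_3}\Big(\prod_{z:J}R_D(W(z))\simeq Z\Big)\times Z\quad:\ \mathcal U_4 .$$

The function $\mathsf{Diag}$ is a closed term of HoTT. It does not mention $\mathcal E$ or its site.

**Theorem 5.12.** *In every ∞-topos over an ordinary site, and for every $\kappa$-small category $D$, the type $\mathsf{Diag}(D)$ denotes the classifier $\mathbb D_D$ of $D$-diagrams.*

*Proof.* Lemma 5.3 gives a map $\theta:R_D(W)\to J\times\mathbb D_D$ over $J$. Its pullback along $z_0$ is an equivalence, because $W(z_0)$ is ample. Since $z_0$ is a cover, $\theta$ is an equivalence.

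By univalence, the type

$$V=\sum_{Z:\mathcal U_3}\prod_{z:J}R_D(W(z))\simeq Z$$

is the fiber of the constants map $\mathcal U_3\to(J\to\mathcal U_3)$ over $R_D\circ W$. That map is an embedding by Propositions 3.5 and 5.10, so $V$ denotes a subterminal object. It has the global element $(\mathbb D_D,\theta)$, so it is terminal. Therefore $\mathsf{Diag}(D)\simeq\sum_{(Z,e):V}Z$ denotes $\mathbb D_D$. ∎

## 6 Examples of Coherent Structures

**Example 6.1.** Define $\mathsf{SST}:\mathbb N\to\mathcal U_4$ by

$$\mathsf{SST}(n):=\mathsf{Diag}(\Delta_{<n}^{\mathrm{op}}).$$

By Theorem 5.12, $\mathsf{SST}(n)$ denotes $\mathbb D_n$. So does $\mathsf{SST}_n$, as we verify in Corollary 7.6. Hence $\mathsf{SST}$ is correct in every ∞-topos over an ordinary site.

**Example 6.2.** The category $D$ need not be finite or inverse. The closed types $\mathsf{Diag}(\Delta_+^{\mathrm{op}})$ and $\mathsf{Diag}(\Delta^{\mathrm{op}})$ denote the classifiers of small semi-simplicial and simplicial objects.

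**Example 6.3.** A simplicial object $X$ is a complete Segal object when the maps

$$X_{n+1}\to X_n\times_{X_0}X_1\qquad\text{and}\qquad X_0\to X_3\times_{X_1\times X_1}(X_0\times X_0)$$

are equivalences. The second map uses the edges $02$ and $13$ [21].

These conditions involve only commutative squares in $\Delta$. Using the composition homotopies of $\mathsf{Real}$, we can state them in HoTT for the levelwise realization of an object of $\mathsf{Str}_{\Delta^{\mathrm{op}}}(W)$. By Proposition 4.4, they have their intended meaning in $\mathcal E$.

Repeat Definitions 5.2 and 5.11 with the full subcategory on the objects that satisfy these conditions. Over a generator $c$, this subcategory is the preimage of those components of $\mathbb D_{\Delta^{\mathrm{op}}}(c)$ that consist of complete Segal objects. So the proofs of Lemma 5.3 and Theorem 5.12 apply to it. We obtain a closed **type of $(\infty,1)$-categories**, which denotes the classifier of small complete Segal objects.

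## 7 Provable Correctness

We now show that the infinitely many statements $\mathsf{SST}(n)\simeq\mathsf{SST}_n$ follow from a single axiom.

**Theorem 7.1.** *There is a closed type $\mathsf{Ax}$ of HoTT with the following properties.*

1. *In every ∞-topos over an ordinary site, $\mathsf{Ax}$ has a global element.*
2. *In HoTT extended by a constant of type $\mathsf{Ax}$, the family $\mathsf{SST}$ is provably correct.*

The axiom asks for a coherent diagram that behaves like the contexts $\mathsf{SST}_n(K)$. To state it, we need a finite way of saying that a diagram is coherent.

### 7.1 Presented Diagrams

Let $\mathcal I$ be the following strict category. Its objects are pairs $(n,K)$, where $K$ is a finite semi-simplicial set of dimension less than $n$ with numbered simplices. A morphism $(n,K)\to(m,L)$ is a map $L\to K$ if $m\le n$, and there is none otherwise.

This definition makes sense both in the metatheory and in HoTT. Each external object and morphism is given by a closed term, and the internal category denotes the constant category in $\mathcal E$.

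**Definition 7.2.** We define a displayed bicategory, in the sense of [2], over the bicategory of 1-types in $\mathcal U_1$.

* An object over $G$ is a type $E:\mathcal U_1$ with an acyclic map $q:G\to E$.
* A 1-cell from $(E,q)$ to $(E',q')$ over $f:G\to G'$ is a map $e:E\to E'$ with an identification $e\circ q=q'\circ f$.
* The type of 2-cells over any 2-cell is the unit type.

Identities and composites are given by pasting squares. Let $\mathsf{Pres}$ be the total bicategory. A **presented diagram** is a pseudofunctor $\mathcal I\to\mathsf{Pres}$.

By Proposition 3.5, the 1-cells over a given $f$ form a proposition. So every 2-cell of $\mathsf{Pres}$ lifts uniquely to an identification of 1-cells, and in particular identifies their components $e$. A presented diagram thus provides types $E_i$, maps $E_u$, and homotopies $E_v\circ E_u=E_{vu}$. The next lemma says that it provides all higher coherences too.

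**Lemma 7.3.** *Let $\mathcal X$ be $\mathcal C$ or $\mathcal E$. A global element of the type of presented diagrams determines a functor $\mathcal I\to\mathcal X$ with these objects, maps and homotopies. When $\mathcal X=\mathcal E$, every functor with $\kappa_1$-small values arises in this way, up to equivalence.*

*Proof.* Let $\mathcal Q$ be the full subcategory of the arrow category of $\mathcal X$ on the epimorphisms with 1-truncated domain. For objects $q:G\to E$ and $q':G'\to E'$, we have

$$\mathrm{Map}_{\mathcal Q}(q,q')=\mathrm{Map}(G,G')\times_{\mathrm{Map}(G,E')}\mathrm{Map}(E,E').$$

Since $q$ is an epimorphism, this is a union of components of the 1-truncated space $\mathrm{Map}(G,G')$. So $\mathcal Q$ is a $(2,1)$-category, and a functor $\mathcal I\to\mathcal Q$ amounts to a pseudofunctor into its homotopy bicategory.

By Proposition 3.5, a global object of $\mathsf{Pres}$ is an object of $\mathcal Q$. By Propositions 3.2 and 3.3, the pullback above is the space of global elements of the corresponding type of 1-cells of $\mathsf{Pres}$, compatibly with composition. A presented diagram therefore gives a functor $\mathcal I\to\mathcal Q$. We compose it with the codomain functor $\mathcal Q\to\mathcal X$.

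Conversely, Corollary 4.5 lifts any $E:\mathcal I\to\mathcal E$ with $\kappa_1$-small values to a pseudofunctor into $\mathcal Q$ whose values are maps of $\kappa_1$-small objects. Since $\mathcal I$ denotes a constant category, the products in the type of pseudofunctors denote ordinary products. So this lift is a global element of that type. ∎

### 7.2 Towers

For a diagram $E$ on $\mathcal I$, write $E_n(K)$ for its value at $(n,K)$. Let $M_n(x)$ be the fiber of $E_n(\partial\Delta^n)\to E_n(\emptyset)$ over $x$.

**Definition 7.4.** A presented diagram $E$ is a **tower** if the following hold for all $n$.

* **(T1)** The type $E_0(\emptyset)$ is contractible.
* **(T2)** $E_n$ sends pushouts along injections to pullbacks.
* **(T3)** For $\dim K<n$, the map $E_{n+1}(K)\to E_{n+1}(\emptyset)\times_{E_n(\emptyset)}E_n(K)$ is an equivalence.
* **(T4)** The fibers of $p:E_{n+1}(\Delta^n)\to E_{n+1}(\partial\Delta^n)$ are equivalent to types in $\mathcal U_0$, and the map
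$$E_{n+1}(\emptyset)\to\sum_{x:E_n(\emptyset)}\big(M_n(x)\to\mathcal U_0\big)$$
is an equivalence. This map sends $y$ to its image $x$ together with the family of fibers of $p$ above $y$. By (T3), that family is indexed by $M_n(x)$.

These conditions mention only objects, maps and commutative squares. They can therefore be stated in HoTT. They also make sense for a functor $\mathcal I\to\mathcal X$, and the two readings agree under Lemma 7.3.

**Lemma 7.5.** *If $E:\mathcal I\to\mathcal X$ satisfies (T1)–(T4), then $E_n(\emptyset)$ represents $\mathbb D_n$ for every $n$. In $\mathcal E$, there is such a functor with $\kappa_1$-small values.*

*Proof.* For $X\in\mathbb D_n(\Gamma)$ and finite $K$ of dimension less than $n$, let $X^K\in\mathcal U(\Gamma)$ be the limit of $X$ over the simplices of $K$. The functor $K\mapsto X^K$ sends pushouts along injections to pullbacks.

The category $\Delta_{<n+1}^{\mathrm{op}}$ arises from $\Delta_{<n}^{\mathrm{op}}$ by attaching a cone to the diagram of proper faces of $[n]$; this is the Reedy extension theorem [18, Proposition A.2.9.14]. So an extension of $X$ by one level is an object over $X^{\partial\Delta^n}$. That object is small over $\Gamma$ exactly when it is small over $X^{\partial\Delta^n}$. Hence

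$$\mathrm{fib}_X\big(\mathbb D_{n+1}(\Gamma)\to\mathbb D_n(\Gamma)\big)\simeq\mathrm{Map}(X^{\partial\Delta^n},\mathcal U_0).\tag{$*$}$$

Suppose that $E$ satisfies (T1)–(T4). Let $X_{(n)}$ be the diagram $[k]\mapsto E_n(\Delta^k)$ over $E_n(\emptyset)$. The canonical map $E_n(K)\to X_{(n)}^K$ is an equivalence when $K$ is empty or a simplex. By (T2) and induction on the dimension and the number of simplices, it is an equivalence for all $K$. In particular, $M_n$ is the family $X_{(n)}^{\partial\Delta^n}$.

We show by induction that $X_{(n)}$ is small and that its classifying map $E_n(\emptyset)\to\mathbb D_n$ is an equivalence. For $n=0$ this is (T1).

For the step, (T3) says that the lower levels of $X_{(n+1)}$ are pulled back from $X_{(n)}$, and (T4) shows that its top level is small. So we get a map $E_{n+1}(\emptyset)\to\mathbb D_{n+1}$ over the equivalence $E_n(\emptyset)\simeq\mathbb D_n$. Fix $x:\Gamma\to E_n(\emptyset)$. Under $(*)$, the induced map of fibers sends a lift $y$ of $x$ to the classifying map of $y^*p$. This is an equivalence by (T4), which completes the induction.

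For existence in $\mathcal E$, let $E_n(K)$ represent the functor sending $\Gamma$ to the space of pairs consisting of $X\in\mathbb D_n(\Gamma)$ and a section of $X^K$. These objects are $\kappa_1$-small, and restriction makes them a functor on $\mathcal I$. Conditions (T1)–(T3) follow from the definition of $X^K$, and (T4) is $(*)$. ∎

**Corollary 7.6.** *In both $\mathcal C$ and $\mathcal E$, the context $\mathsf{SST}_n$ represents $\mathbb D_n$.*

*Proof.* The contexts $\mathsf{SST}_n(K)$ form a strict functor on $\mathcal I$, with morphisms acting by substituting variables for variables. Condition (T1) holds because $\mathsf{SST}_0$ is empty. Up to reordering variables, the squares in (T2) and (T3) are strict pullbacks of context projections, so they are pullbacks in $\mathcal X$. Condition (T4) is the definition of $\mathsf{SST}_{n+1}$. Now apply Lemma 7.5. ∎

*Proof of Theorem 7.1.* Let $\mathsf{Tower}$ be the type of towers, and put

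$$\mathsf{Ax}:=\sum_{E:\mathsf{Tower}}\ \prod_{n:\mathbb N}\ E_n(\emptyset)\simeq\mathsf{SST}(n).$$

(1) By Lemmas 7.5 and 7.3, $\mathsf{Tower}$ has a global element $E$ in $\mathcal E$, and $E_n(\emptyset)\simeq\mathbb D_n$. By Theorem 5.12, $\mathsf{SST}(n)$ also denotes $\mathbb D_n$. Since $\mathbb N$ denotes a constant set, these equivalences assemble into a global element of the product.

(2) Let $\mathcal C$ be the ∞-category of the extended theory, and let $E$ be the tower supplied by the new constant. By Lemma 7.3, it gives a functor $\mathcal I\to\mathcal C$ satisfying (T1)–(T4). By Lemma 7.5 and Corollary 7.6, both $E_n(\emptyset)$ and $\mathsf{SST}_n$ represent $\mathbb D_n$ for each numeral $n$. They are therefore equivalent in $\mathcal C$, and Proposition 3.3 gives a closed term of type $E_n(\emptyset)\simeq\mathsf{SST}_n$. Composing with the second component of the constant gives $\mathsf{SST}(n)\simeq\mathsf{SST}_n$. ∎

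**Remark 7.7.** The proof shows that a constant of type $\mathsf{Tower}$ alone gives a provably correct family $n\mapsto E_n(\emptyset)$ in $\mathcal U_1$. This family has restriction maps and matching objects, and by (T4) it satisfies the expected recursion equation for a variable $n$. If one prefers an axiom that is a proposition, then $\|\mathsf{Ax}\|$ proves $\|\mathsf{SST}(n)\simeq\mathsf{SST}_n\|$ for every numeral $n$.

**Remark 7.8.** Since $\mathsf{Ax}$ holds in spaces, it is consistent with choice, excluded middle and Whitehead's principle. It implies none of them, because it also holds in non-Boolean toposes and in non-hypercomplete toposes of sheaves on topological spaces [18, §6.5.4].

## 8 Conclusion

We defined types of coherent diagrams in HoTT and proved that they have the intended meaning in every ∞-topos over an ordinary site. Semi-simplicial types and $(\infty,1)$-categories are special cases. Acyclic maps played three roles. They reduced realization to a 1-type and one pushout, they removed the dependence on a coding set, and they turned the coherence of a diagram into a finite amount of data. The last of these gave a single axiom from which correctness is derivable.

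This paper does not decide whether some term is provably correct in HoTT with no added axiom. Nor does it treat ∞-toposes whose sites must be higher categories, such as parametrized spectra. Lemma 3.7 and Corollary 4.5 both rectify diagrams over the site, and this step uses that the site is an ordinary category.

## References

1. C. B. Aberlé. Coherence from Cayley: A solution to the coherence problem in homotopy type theory (plus one axiom). arXiv:2612.38271, 2026.
2. B. Ahrens, D. Frumin, M. Maggesi, N. Veltri, N. van der Weide. Bicategories in univalent foundations. *Math. Struct. Comput. Sci.* 31, 2021.
3. T. Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types from weakenings and thinnings. arXiv:2610.29585, 2026.
4. D. Annenkov, P. Capriotti, N. Kraus, C. Sattler. Two-level type theory and applications. *Math. Struct. Comput. Sci.* 33, 2023.
5. D. Apol, M. Petrowitsch. Elementary ∞-toposes from type theory. arXiv:2512.18891, 2025.
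6. A. J. Berrick. Universal groups, binate groups and acyclicity. In *Group Theory (Singapore, 1987)*, de Gruyter, 1989.
7. A. Blass. Injectivity, projectivity, and the axiom of choice. *Trans. Amer. Math. Soc.* 255, 1979.
8. U. Buchholtz. Higher structures in homotopy type theory. arXiv:1807.02177, 2018.
9. U. Buchholtz, T. de Jong, E. Rijke. Epimorphisms and acyclic types in univalent foundations. arXiv:2401.14106, 2024.
10. D.-C. Cisinski. *Higher Categories and Homotopical Algebra*. Cambridge University Press, 2019.
11. W. G. Dwyer, D. M. Kan. A classification theorem for diagrams of simplicial sets. *Topology* 23, 1984.
12. P. de la Harpe, D. McDuff. Acyclic groups of automorphisms. *Comment. Math. Helv.* 58, 1983.
13. A. Hatcher. *Algebraic Topology*. Cambridge University Press, 2002.
14. H. Herbelin. A dependently-typed construction of semi-simplicial types. *Math. Struct. Comput. Sci.* 25, 2015.
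15. D. M. Kan, W. P. Thurston. Every connected space has the homology of a $K(\pi,1)$. *Topology* 15, 1976.
16. K. Kapulkin. Locally cartesian closed quasi-categories from type theory. *J. Topol.* 10, 2017.
17. A. Kolomatskaia, M. Shulman. Displayed type theory and semi-simplicial types. arXiv:2311.18781, 2023.
18. J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.
19. J. N. Mather. The vanishing of the homology of certain groups of homeomorphisms. *Topology* 10, 1971.
20. C. R. F. Maunder. A short proof of a theorem of Kan and Thurston. *Bull. London Math. Soc.* 13, 1981.
21. C. Rezk. A cartesian presentation of weak $n$-categories. *Geom. Topol.* 14, 2010.
22. E. Rijke. The join construction. arXiv:1701.07538, 2017.
23. M. Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.
24. The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.
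25. V. Voevodsky. A simple type system with two identity types. Note, 2013.
26. J. B. Wagoner. Delooping classifying spaces in algebraic K-theory. *Topology* 11, 1972.
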